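# A short proof of the homology thresholds for random Čech complexes on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Kergorlay, Tillmann and Vipond found upper and lower thresholds for a random Čech complex to recover the homology of a compact Riemannian manifold with boundary. We give a short, elementary proof of their theorem. For the upper threshold we keep the radius fixed and sweep the complex by distance to the boundary. For the lower threshold we run independent trials of one explicit configuration. A separate final section shows that, in dimension at least three, their lower threshold has the correct second-order term.

## 1. Introduction

Let $M$ be a smooth compact Riemannian manifold of dimension $d\ge2$ and volume $1$, with smooth nonempty boundary. The distance $\rho$ is the infimum of the lengths of paths in $M$, and $B(x,s)$ denotes an open ball. Let $P$ be a Poisson process of intensity $n$ on $M$. The Čech complex $\mathcal C=\mathcal C(n,r)$ is the nerve of the balls $B(p,r)$, $p\in P$. Put
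$$\Lambda=\omega_d nr^d,$$
where $\omega_d$ is the volume of the Euclidean unit ball. Homology has coefficients in a fixed field or in $\mathbb Z$. We write "whp" for "with probability tending to $1$ as $n\to\infty$".

As in [KTV], we work throughout in the regime $r\to0$, $\Lambda\to\infty$. Some such restriction is necessary, since $\mathcal C$ is a full simplex for large $r$ and has no edges for very small $r$.

**Theorem 1** (de Kergorlay–Tillmann–Vipond [KTV]). *Let $1\le k\le d-1$ and $w=w(n)\to\infty$.*

*(a) If $\Lambda=(2-\frac2d)\log n+2k\log\log n+w$, then whp $H_k(\mathcal C)\cong H_k(M)$.*

*(b) If $\Lambda=(2-\frac2d)\log n+2(\frac1d-3)\log\log n-w$, then whp $H_k(\mathcal C)\not\cong H_k(M)$.*

In [KTV] the second coefficient in (b) is written as $2(k-2-(k+1-\frac1d))$.

### Previous work

For closed manifolds, the upper and lower thresholds $\log n+k\log\log n$ and $\log n+(k-2)\log\log n$ are due to Bobrowski and Weinberger [BW] on the flat torus, and to Bobrowski and Oliveira [BO] in general. On the torus, Bobrowski [B] found the sharp threshold after which $H_k$ stops changing.

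For embedded manifolds with boundary, Penrose and Yang [PY] located the coverage threshold at $(2-\frac2d)\log n+2(d-2+\frac1d)\log\log n$. So for $k\le d-2$, part (a) applies before the balls cover $M$, and it does not follow from a coverage theorem.

To my knowledge, the proof in [KTV] is the only previous proof of Theorem 1. It uses Morse theory for min-type functions on the double of $M$, a coverage theorem for closed manifolds, several Riemannian Blaschke–Petkantschin formulas, a volume estimate in a Grassmannian, and a second-moment calculation over pairs of overlapping simplices.

### What is new

Sections 2–4 prove Theorem 1 without any of those tools. Beyond elementary geometry, topology and probability, they use two textbook facts.

* **Nerve theorem** [H, Corollary 4G.3]. If all nonempty intersections of members of a finite open cover of a metric space are contractible, then the nerve is homotopy equivalent to the space.
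* **Mecke formula** [LP, Theorem 4.4]. If $P$ is a Poisson process of intensity $\lambda$ and $f\ge0$ is measurable, then $\mathbb E\sum_y f(y,P)=\lambda^{j}\int\mathbb E f(y,P\cup y)\,dy$. The sum is over ordered $j$-tuples of distinct points of $P$.

The main change is to filter the single complex $\mathcal C$ by distance to the boundary, instead of varying $r$. Only $k$-simplices then need to be counted, and a crude count suffices.

A finer count gives the following improvement. It is proved in Section 5 and is not needed for Theorem 1.

**Theorem 2.** *Let $d\ge3$, $1\le k\le d-1$ and $w\to\infty$. Then whp $H_k(\mathcal C)\cong H_k(M)$ already for*
$$\Lambda=(2-\tfrac2d)\log n+2(\tfrac1d-3)\log\log n+2(k-1)\log\log\log n+w .$$

Thus for $d\ge3$ the threshold in (b) is sharp when $k=1$, and it is sharp up to $O(\log\log\log n)$ for every $k$.

**Sources of ideas.** Sweeping a nerve of convex sets by a linear function goes back to Wegner [W]. Pairing simplices that have the same optimal point is in the spirit of Bauer and Edelsbrunner [BE]. The cycles in Section 4 are simplicial versions of the $\Theta$-like cycles of [KTV], which adapt the $\Theta$-cycles of [BW], and we use the same length scales. Lemma 3 is an elementary substitute for the geodesic convexity of small balls, which follows from [ABB].

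## 2. Small balls are convex in coordinates

Throughout, $n$ is large. The letters $c,C$ denote positive constants that depend only on $M$ and may change from line to line.

**Rescale all lengths by $1/r$.** The balls become $B(p):=B(p,1)$, and $P$ has intensity
$$\lambda=nr^d=\Lambda/\omega_d .$$
Now $M$ has volume $r^{-d}=n/\lambda$, and $\partial M$ has area of order $r^{1-d}=(n/\lambda)^{1-1/d}$. We call $h(x)=\rho(x,\partial M)$ the *height* of $x$.

The *chart at* a point $o\in M$ is defined as follows.

* If $h(o)\le20$, use boundary normal coordinates with origin at the boundary point nearest to $o$. Thus $x_d=h(x)$. Put $D=\{x:|x-o|<20,\ x_d\ge0\}$.
* Otherwise use normal coordinates at $o$, and put $D=\{x:|x-o|<20\}$.

In both cases $D$ is convex, and the matrix $G$ of the metric is the identity at the origin. Rescaling replaces $G(x)$ by $G(rx)$. By compactness of $M$, uniformly in $o$,
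$$\|G-\mathrm{Id}\|_{C^2(D)}\le Cr .$$

We compute in $D_0=D\cap\{|x-o|\le6\}$, which contains $B(o,5)$. Any two points of $D_0$ are joined by a segment of length less than $13$, and no path of length less than $13$ starting in $D_0$ leaves $D$. Hence on $D_0$,
$$\rho(x,y)=(1+O(r))\,|x-y|,\qquad d\mathrm{vol}=(1+O(r))\,dx. \tag{1}$$

If $h(x)\le1$, the part of the Euclidean unit ball about $x$ lying above the boundary contains a half-ball and, below it, a cone of height $h(x)$ on the equatorial disc. Therefore
$$\mathrm{vol}\,B(x)\ge\omega_d/2+c\,h(x)-Cr\qquad\text{when }h(x)\le1. \tag{2}$$

**Lemma 3.** *For $p\in D_0$, the function $\rho(p,\cdot)^2$ is strictly convex on $D_0$ in the Euclidean sense.*

*Proof.* Let $\gamma_0,\gamma_1:[0,1]\to D$ be piecewise smooth constant-speed paths of length less than $13$ from $p$ to $x_0,x_1\in D_0$. Put $v=\gamma_1-\gamma_0$. For $0\le s\le1$, the path $\gamma_s=\gamma_0+sv$ stays in $D$, has bounded speed, and ends at $x_s=(1-s)x_0+sx_1$. Its energy $E(s)=\int_0^1G_{\gamma_s}(\dot\gamma_s,\dot\gamma_s)\,dt$ satisfies
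$$
\begin{aligned}
E''(s)&=\int_0^1\Big(2G(\dot v,\dot v)+4(\partial_vG)(\dot\gamma_s,\dot v)+(\partial_v^2G)(\dot\gamma_s,\dot\gamma_s)\Big)dt\\
&\ge\int_0^1\Big(2|\dot v|^2-Cr\big(|\dot v|^2+|v|^2\big)\Big)dt .
\end{aligned}
$$
Since $v(0)=0$, we have $\sup|v|^2\le\int_0^1|\dot v|^2$. So $E''\ge\int_0^1|\dot v|^2\ge|x_1-x_0|^2$, and
$$\rho(p,x_s)^2\le E(s)\le(1-s)E(0)+sE(1)-\tfrac12s(1-s)|x_1-x_0|^2 .$$
Now let $E(0)$ and $E(1)$ tend to their infima $\rho(p,x_0)^2$ and $\rho(p,x_1)^2$. ∎

## 3. The upper threshold

### The sweep

Put $U=\bigcup_{p\in P}B(p)$ and $M^+=\{h>1\}$. Pushing along a collar shows that the inclusion $M^+\subset M$ is a homotopy equivalence.

For a nonempty finite set $\sigma\subset M$, let $I_\sigma=\bigcap_{y\in\sigma}B(y)$. By Lemma 3, $I_\sigma$ is convex in the chart at any point of its closure. Call $x$ a *top* of $\sigma$ if
$$x\in\overline{I_\sigma}\quad\text{and}\quad h(x)=\sup_{I_\sigma}h\le1 .$$
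In the chart at $x$ the function $h$ is linear. This gives three facts.

* **(T1)** If $x$ is a top of $\sigma$, then $h<h(x)$ on $I_\sigma$, because $I_\sigma$ is open.
* **(T2)** A set $\sigma$ has at most one top. By Lemma 3 the midpoint of two tops would lie in $I_\sigma$, contrary to (T1).
* **(T3)** Whether $x$ is the top of $\sigma$ depends only on the part of $I_\sigma$ in an arbitrarily small neighbourhood of $x$. Indeed, a local maximum of a linear function on a convex set is global.

Call a simplex of $\mathcal C$ *critical* if it has a top and this top is not in $U$.

**Proposition 4.** *If $M^+\subset U$ and no $k$-simplex is critical, then $H_k(\mathcal C)\cong H_k(M)$.*

*Proof.* Let $K_0\subset\mathcal C$ be the nerve of the sets $B(p)\cap M^+$. Each nonempty $I_\sigma\cap M^+$ is convex in the chart at any of its points, since either $h$ is linear there or $I_\sigma\subset M^+$. The nerve theorem gives
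$$K_0\simeq M^+\simeq M,\qquad \mathcal C\simeq U .$$

The simplices outside $K_0$ are exactly those with a top. List the distinct tops as $x_1,x_2,\dots$ in order of non-increasing height. Obtain $K_j$ from $K_{j-1}$ by adding all simplices with top $x_j$. By (T2), a face of such a simplex lies in $K_0$, or has a strictly higher top, or has top $x_j$. So each $K_j$ is a subcomplex.

We claim that each map $H_k(K_{j-1})\to H_k(K_j)$ is onto. If $x_j\notin U$, this holds because no $k$-simplex is added.

Suppose instead that $x_j\in B(p)$ with $p\in P$. Then $x_j$ is not the top of $\{p\}$, by (T1). For nonempty $\sigma\not\ni p$, the sets $I_\sigma$ and $I_{\sigma\cup\{p\}}$ agree near $x_j$. By (T3), the added simplices therefore split into pairs $(\sigma,\sigma\cup\{p\})$. Remove these pairs in order of decreasing dimension. At each step $\sigma\cup\{p\}$ is the only remaining simplex properly containing $\sigma$. So $K_j$ collapses to $K_{j-1}$, which proves the claim.

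The first arrow in
$$H_k(M)\cong H_k(K_0)\longrightarrow H_k(\mathcal C)\cong H_k(U)\longrightarrow H_k(M)$$
is thus onto. So is the second, because $M^+\subset U\subset M$. A surjective endomorphism of a finitely generated abelian group or vector space is injective. Hence the first arrow is an isomorphism. ∎

### Proof of Theorem 1(a)

We show that both hypotheses of Proposition 4 hold whp.

**Covering $M^+$.** Take a $1/\lambda$-net of $M^+$ with at most $Cr^{-d}\lambda^d=Cn\lambda^{d-1}$ points. If $M^+\not\subset U$, then $B(x,1-1/\lambda)$ misses $P$ for some net point $x$. By (1), this ball has volume at least $\omega_d-C/\lambda-Cr$. Hence
$$\mathbb P(M^+\not\subset U)\le Cn\lambda^{d-1}e^{-\Lambda+C\lambda r}. \tag{3}$$

**Counting critical simplices.** Suppose $\sigma=\{y_0,\dots,y_k\}$ has top $x$, and let $y_0$ be a lowest vertex. Then $h(y_0)\le h(x)+1\le2$. We claim that in fact
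$$h(y_0)\le h(x)+C\sqrt r. \tag{4}$$
Indeed, suppose $s=h(y_0)-h(x)>0$. In the chart at $x$, with $e_d$ the last basis vector, we have for all $i$
$$|x+se_d-y_i|^2\le|x-y_i|^2-s^2\le1+Cr-s^2 .$$
But $x+se_d\notin I_\sigma$, so the left side is at least $1-Cr$ for some $i$. This proves (4).

If $\sigma$ is critical, then $B(x)$ misses $P$. For fixed $y_0,\dots,y_k$, by (2) and (4), that event has probability at most
$$\exp\big(-\Lambda/2-c\lambda h(y_0)+C\lambda\sqrt r\big).$$
Each of $y_1,\dots,y_k$ lies in $B(y_0,2)$, which has bounded volume. The level sets $\{h=t\}$, $0\le t\le2$, have area at most $Cr^{1-d}$. By the Mecke formula, the number $N$ of critical $k$-simplices satisfies
$$
\begin{aligned}
\mathbb EN&\le C\lambda^{k+1}r^{1-d}e^{-\Lambda/2+C\lambda\sqrt r}\int_0^2e^{-c\lambda t}\,dt\\
&\le Cn^{1-1/d}\lambda^{k-1+1/d}e^{-\Lambda/2+C\lambda\sqrt r}.
\end{aligned}\tag{5}
$$

**Conclusion.** If $\Lambda>5\log n$, the bounds (3) and (5) are both at most $Cne^{-\Lambda/4}\le Cn^{-1/4}$. Otherwise $\lambda\sqrt r=o(1)$, and for $\Lambda$ as in (a) the two bounds are
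$$O\big(n^{2/d-1}(\log n)^{d-1-2k}e^{-w}\big)\quad\text{and}\quad O\big((\log n)^{1/d-1}e^{-w/2}\big).$$
Both tend to $0$. (When $d=2$, the first is $O(e^{-w}/\log n)$.) Proposition 4 gives (a). ∎

## 4. The lower threshold

We find many hollow $(k+1)$-simplices in $\mathcal C$, each having a $k$-face that is a maximal simplex of $\mathcal C$.

Let $\Lambda$ be as in (b), and put $\varepsilon=1/\lambda$. Then $\varepsilon\to0$. Since $\Lambda\le2\log n$, also $r=o(\varepsilon^2)$. We work in the chart at a point $o\in\partial M$, and identify $\{x_d=0\}$ with $\mathbb R^{d-1}$.

### The configuration

Since $k\le d-1$, there are unit vectors $v_0,\dots,v_k\in\mathbb R^{d-1}$ forming a regular simplex centred at $0$. Thus $\langle v_i,v_j\rangle=-1/k$ for $i\ne j$. The point
$$b_i=\frac{e_d-v_i}{2k}$$
has squared distance at most $1-1/(2k^2)$ from $e_d$ and from each $v_j$ with $j\ne i$. Fix $\eta\in(0,1/10)$, depending only on $k$, such that all these distances are less than $1-4\eta$.

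For an affinely independent tuple $z=(z_0,\dots,z_k)$ in $\mathbb R^{d-1}$, let $m(z)$ be its circumcentre within its affine hull, and let $R(z)$ be its circumradius. Let $\Gamma$ be the set of such tuples for which $m(z)$ has positive barycentric coordinates and $|z_i/R(z)-v_i|<\eta$ for all $i$.

The set $\Gamma$ is open, is invariant under dilation, and contains $(v_0,\dots,v_k)$. So $\{z\in\Gamma:R(z)<s\}$ has Lebesgue measure $As^{(k+1)(d-1)}$ for a constant $0<A<\infty$. It follows that
$$Z=\{z\in\Gamma:\ 1-3\varepsilon^2\le R(z)^2<1-2\varepsilon^2\}$$
has measure at least $c\varepsilon^2$.

Let $S$ be the slab $\{|x|<2,\ 0\le x_d<\varepsilon\}$. Let $Q$ be the Euclidean ball of radius $\eta$ about $(1+2\eta)e_d$. Define $F_o$ to be the event that all of the following hold:

1. $P\cap S$ consists of exactly $k+1$ points $y_i=z_i+t_ie_d$, with $z\in Z$.
2. No point $p\in P\setminus S$ satisfies $|p-m(z)|<1+4\varepsilon$.
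3. $Q$ contains a point $q\in P$.

### Its probability

Since $\lambda\,\mathrm{vol}\,S\le C$, condition 1 has probability at least
$$c\,e^{-\lambda\,\mathrm{vol}\,S}\,\lambda^{k+1}\cdot\varepsilon^{k+1}\cdot\varepsilon^2\ge c\lambda^{-2}.$$
Now condition on $P\cap S$. The region in condition 2 lies in a half-ball of volume at most $\omega_d/2+C\varepsilon$, so it is empty with probability at least $ce^{-\Lambda/2}$. The ball $Q$ lies at height at least $1+\eta$, so it is disjoint from that region and from $S$. It meets $P$ with probability $1-o(1)$. Hence, uniformly in $o$,
$$\mathbb P(F_o)\ge c\lambda^{-2}e^{-\Lambda/2}. \tag{6}$$

### The cycle

Assume $F_o$ occurs. Write $\sigma=\{y_0,\dots,y_k\}$, $m=m(z)$ and $R=R(z)$. By (1), the Riemannian and Euclidean distances below differ by $O(r)=o(\varepsilon^2)$.

*The set $\sigma$ is a simplex of $\mathcal C$.* We have $|m-y_i|^2=R^2+t_i^2<1-\varepsilon^2$, so $m\in I_\sigma$.

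*It is maximal.* Write $m=\sum a_iz_i$ with $a_i>0$ and $\sum a_i=1$. For any $x\in I_\sigma$,
$$1+Cr\ge\sum a_i|x-y_i|^2=R^2+\sum a_i|x-m-t_ie_d|^2 .$$
So $|x-m-t_ie_d|<2\varepsilon$ for some $i$, and $|x-m|<3\varepsilon$. Any $p\in P$ whose ball meets $I_\sigma$ therefore has $|p-m|<1+4\varepsilon$. Conditions 1 and 2 force $p\in\sigma$.

*It lies on a cycle.* We have $|y_j-v_j|<2\eta$ and $|q-e_d|\le3\eta$. So $b_i$ lies in $B(q)$ and in every $B(y_j)$ with $j\ne i$. Thus all $k$-faces of $\sigma\cup\{q\}$ belong to $\mathcal C$. Their alternating sum is a $k$-cycle $\zeta_o$ in which $\sigma$ has coefficient $\pm1$.

### Proof of Theorem 1(b)

Choose at least $cr^{1-d}$ points $o\in\partial M$ whose balls $B(o,4)$ are disjoint. The event $F_o$ depends only on $P\cap B(o,4)$, so these events are independent. Let $X$ be the number that occur.

The resulting $X$ cycles $\zeta_o$ have disjoint supports, and each contains a maximal $k$-simplex. A maximal simplex has coefficient $0$ in every boundary. So the cycles are linearly independent in homology, and $\operatorname{rank}H_k(\mathcal C)\ge X$.

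By (6) and $\lambda\le C\log n$,
$$\mathbb EX\ge cn^{1-1/d}\lambda^{1/d-3}e^{-\Lambda/2}=c\Big(\frac{\log n}{\lambda}\Big)^{3-1/d}e^{w/2}\longrightarrow\infty .$$
Independence gives $\operatorname{Var}X\le\mathbb EX$. By Chebyshev's inequality, whp $X>\operatorname{rank}H_k(M)$. This proves (b) and completes the proof of Theorem 1. ∎

## 5. A finer count: proof of Theorem 2

Let $d\ge3$ and let $\Lambda$ be as in Theorem 2. Section 3 covers the case $\Lambda>5\log n$, so we may assume that $\lambda$ is of order $\log n$. The bound (3) tends to $0$ because $2-2/d>1$. By Proposition 4, it remains to show that $\mathbb EN\to0$.

Every vertex of a critical simplex is at distance exactly $1$ from its top. Let $T(\tau)\subset M^{k+1}$ be the set of tuples $(y_0,\dots,y_k)$ having a top $x$ with $h(x)\le\tau$ and $\rho(x,y_i)=1$ for all $i$.

**Lemma 5.** *For $1/\lambda\le\tau\le2$, we have $\mathrm{vol}\,T(\tau)\le Cr^{1-d}\tau^{k+3}(\log\lambda)^{k-1}$.*

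*Proof.* The set $\{h\le1\}$ is covered by $O(r^{1-d})$ regions $\{|x|\le2\}$ in charts at boundary points. So it suffices to bound by $C\tau^{k+3}(\log\lambda)^{k-1}$ the Lebesgue measure of the tuples whose top $x$ lies in one such region.

Fix such a tuple, with vertex set $\sigma$, and put $u_i=y_i-x$. Then $|y_i|\le4$. Since $r=o(\tau^2)$, we also have $\big||u_i|^2-1\big|\le Cr\le\tau^2$.

*Step 1: weights.* Let
$$v=\sum a_iu_i+\mu e_d\qquad\Big(a_i\ge0,\ \sum a_i=1,\ \mu\ge0\Big)$$
be the shortest vector of this form. Minimality gives $\langle v,e_d\rangle\ge0$ and $\langle v,u_i\rangle\ge|v|^2$. Hence $|x+v-y_i|^2\le|u_i|^2-|v|^2$ for all $i$. By (T1), $x+v\notin I_\sigma$, so $|v|^2\le Cr\le\tau^2$.

Taking last coordinates gives $\sum a_ih(y_i)+\mu\le2\tau$. Thus
$$a_ih(y_i)\le2\tau,\qquad\Big|\sum a_iu_i\Big|\le3\tau. \tag{7}$$
At the cost of a factor $(k+1)!$ in the measure, assume $a_0\ge\dots\ge a_k$. Put $a_{k+1}=0$.

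*Step 2: constraints on the tuple.* Let $m_i$ and $R_i$ be the centre and radius of the smallest Euclidean ball containing $y_0,\dots,y_{i-1}$, for $1\le i\le k+1$. Fix $i$, and let $b$ be the average of $u_0,\dots,u_{i-1}$ with weights proportional to $a_0,\dots,a_{i-1}$. By (7) and $a_0\ge1/(k+1)$, we have $|b|\le C(a_i+\tau)$.

Averaging the inequalities $|y_j-m_i|^2\le R_i^2$, $j<i$, with the same weights gives the left inequality in
$$1-\tau^2-|b|^2+|m_i-x-b|^2\le R_i^2\le1+\tau^2 .$$
The right inequality comes from the enclosing ball centred at $x$. Consequently
$$|m_i-x|\le C(a_i+\tau),\qquad|R_i^2-1|\le C(a_i+\tau)^2. \tag{8}$$

Since $R_1=0$, (8) shows that $a_0+\tau\ge a_1+\tau\ge c$. For $2\le i\le k$, it shows that $\big||y_i-m_i|^2-R_i^2\big|\le C(a_i+\tau)$. By (7), $(a_i+\tau)h(y_i)\le6\tau$. Together these give
$$h(y_0),\,h(y_1)\le C\tau,\qquad h(y_i)\,\big||y_i-m_i|^2-R_i^2\big|\le C\tau\quad(2\le i\le k). \tag{9}$$
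Finally, (8) with $i=k+1$ gives
$$|R_{k+1}^2-1|\le C\tau^2. \tag{10}$$

*Step 3: volume.* This step is purely Euclidean, with $h$ denoting the last coordinate. Let $T'$ be the set of tuples in the half-ball $\{|y|\le4,\ h(y)\ge0\}$ satisfying (9) and (10). Let $W$ be the set of tuples in the half-ball of radius $8$ satisfying (9) with $8C$ in place of $C$.

We integrate over $W$ one vertex at a time. Each of $y_0,y_1$ ranges over a set of measure $O(\tau)$. For $i\ge2$, the earlier vertices determine $m_i$ and $R_i$. At height $t$, the point $y_i$ then lies in a $(d-1)$-dimensional annulus or ball whose squared inner and outer radii are bounded and differ by $O(\tau/t)$. Since $d-1\ge2$, this slice has measure $O(\min(1,\tau/t))$. Integrating over $0<t\le8$ gives $O(\tau\log\lambda)$. Hence
$$|W|\le C\tau^{k+1}(\log\lambda)^{k-1}.$$

For $1\le s\le2$, the dilate $sT'$ lies in $W$ and has measure at least $|T'|$. By (10), $R_{k+1}^2=s^2(1+O(\tau^2))$ on $sT'$. So we can choose at least $c\tau^{-2}$ pairwise disjoint such dilates. Therefore $|T'|\le C\tau^2|W|$, as required. ∎

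Now split the critical simplices according to which interval $((j-1)/\lambda,\,j/\lambda]$ contains the height of the top. The Mecke formula, (2) and Lemma 5 give
$$
\begin{aligned}
\mathbb EN&\le C\lambda^{k+1}\sum_{j=1}^{\lceil\lambda\rceil}e^{-\Lambda/2-cj}\,\mathrm{vol}\,T(j/\lambda)\\
&\le Cn^{1-1/d}\lambda^{1/d-3}(\log\lambda)^{k-1}e^{-\Lambda/2}=O(e^{-w/2}).
\end{aligned}
$$
This proves Theorem 2. ∎
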